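\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{idea}{Idea}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\DP}{\mathcal{DP}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\NC}{\mathcal{NC}}
\newcommand{\CM}{\mathcal{CM}}
\newcommand{\AP}{\mathcal{AP}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\signat}{signat}

\title{A Pascal recurrence for signature Catalan combinatorics}
\author{Claude}
\date{Autonomous unpublished manuscript}

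\begin{document}

\begin{abstract}
Ceballos and Gonz\'alez D'Le\'on generalized seven Catalan families to an
arbitrary composition $s$ and showed that the resulting families are in
bijection. We give a short proof of their theorem. By looking only at how an
object begins, we split each family into two smaller ones: either the first
part of $s$ decreases or its first two parts merge. One induction then gives
all the bijections.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{Dyck path} of size $n$ is a path with $n$ north steps and $n$ east
steps that starts at the origin and never goes below the line $y=x$. There are
$C_n=\frac{1}{n+1}\binom{2n}{n}$ of them. The same \emph{Catalan number} counts
binary trees, $312$-avoiding permutations, noncrossing partitions, noncrossing
matchings, triangulations and parenthesizations~\cite{Stanley2015}.

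Dyck paths can be counted recursively in two familiar ways. One cuts a path at
its first return to the diagonal, which gives a sum of products. The other lets
the starting point vary and removes a single step, which gives the ballot
numbers through a rule like that of Pascal's triangle. The second method needs
an extra parameter, but it never has to look beyond one step.

Ceballos and Gonz\'alez D'Le\'on~\cite{CG} defined versions of these seven
families indexed by a composition $s$, called the \emph{signature}. Their paths
include the Fuss-Catalan paths and the rational Dyck paths studied by
Armstrong, Rhoades and Williams~\cite{ARW}. They proved that the seven families
are in bijection by relating each of them to planar rooted trees. In this paper
we prove their theorem by the second method.

\begin{idea}\label{idea}
The first part of the signature can serve as the extra parameter. An object
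whose signature begins with $(k,m)$ can be shortened, reversibly, to an object
in which $(k,m)$ is replaced by $(k-1,m)$ or by $(k+m-1)$.
\end{idea}

For paths, trees, angulations and parenthesizations this is read off from the
definitions. For permutations and matchings it follows from one observation on
identifying the letters $1$ and $2$ in a word. For noncrossing partitions it is
a formal consequence of the case of matchings. The proof occupies
Sections~\ref{sec:recurrence} and~\ref{sec:zoo} and uses no outside result.
Earlier work is discussed in Section~\ref{sec:relation}.

\section{Preliminaries}

\subsection{Compositions and words}
A \emph{weak composition} is a sequence $t=(t(1),\dots,t(a))$ of nonnegative
integers, possibly the empty sequence $\emptyset$. It is a \emph{composition}
if its parts are positive. We write $|t|$ for its sum, $\ell(t)=a$ for its
length and $\oplus$ for concatenation. For a composition $s$, the sequence
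$s-\one$ has parts $s(i)-1$. A \emph{coarsening} of $t$ is a composition
obtained by discarding the zero parts, cutting what remains into consecutive
segments, and replacing each segment by its sum.

A word on the letters $1,\dots,a$ has \emph{content} $t$ if each letter $i$
appears $t(i)$ times. A subsequence $zxy$, not necessarily consecutive, is an
\emph{occurrence of $212$} if $x<y=z$ and an \emph{occurrence of $312$} if
$x<y<z$. A word \emph{avoids} a pattern if it has no occurrence of it. Note
that a letter $1$ at the start of a word belongs to no occurrence of either
pattern.

\subsection{$s$-Catalan objects}
We will prove the following theorem. Each family is defined in
Section~\ref{sec:zoo}, at the place where it is treated.

\begin{theorem}[Ceballos and Gonz\'alez D'Le\'on {\cite[Theorem 2.1]{CG}}]
\label{thm:main}
For every composition $s$ there are bijections between the sets of
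\begin{enumerate}
\item $s$-trees;
\item $s$-Dyck paths;
\item $312$-avoiding Stirling $(s-\one)$-permutations;\label{it:perm}
\item noncrossing $(s-\one)$-partitions;\label{it:part}
\item complete noncrossing $s$-matchings;
\item $s$-angulations of an $(|s|-\ell(s)+2)$-gon;\label{it:ang}
\item $s$-parenthesizations,
\end{enumerate}
where \eqref{it:perm} and \eqref{it:part} are included when all parts of $s$
are at least $2$.
\end{theorem}

\section{The Pascal recurrence}\label{sec:recurrence}

Whenever $\ell(s)\ge2$ we write
\[
s=(k,m)\oplus r,\qquad s^E:=(k-1,m)\oplus r,\qquad s^N:=(k+m-1)\oplus r.
\]
Call a composition $s$ \emph{admissible} if $s(i)\ge2$ for all $i\ge2$. We
will treat items \eqref{it:perm} and \eqref{it:part} for all admissible $s$. If
$s$ is admissible then so is $s^N$, and so is $s^E$ when $k\ge2$.

\begin{definition}[Pascal families]
A family of sets $\A_s$, indexed by all compositions or by the admissible
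ones, is a \emph{Pascal family} if $\A_s$ has one element for $\ell(s)\le1$,
and for $\ell(s)\ge2$ there is a bijection
\begin{equation}\label{eq:pascal}
\A_s\;\cong\;\A_{s^E}\sqcup\A_{s^N}.
\end{equation}
Here $\A_{s^E}$ stands for the empty set when $k=1$.
\end{definition}

\begin{lemma}\label{lem:pascal}
If $\A$ and $\B$ are Pascal families, then $\A_s\cong\B_s$ for every $s$ at
which both are defined.
\end{lemma}

\begin{proof}
For $\ell(s)\le1$ both sets have one element. Otherwise $|s^E|=|s^N|=|s|-1$,
and induction on $|s|$ gives
$\A_s\cong\A_{s^E}\sqcup\A_{s^N}\cong\B_{s^E}\sqcup\B_{s^N}\cong\B_s$.
\end{proof}

\section{The recurrence in the $s$-Catalan zoo}\label{sec:zoo}

We now check that all seven families are Pascal families.
Table~\ref{tab:example} illustrates the maps.

\begin{table}[htb]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|cccc}
\text{signature}&(3,3,2)&(2,3,2)&(4,2)&(5)\\ \hline
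\text{Dyck path}&NENNE^5&NNNE^5&NNE^5&NE^5\\
\text{parenthesization}&({*}(({*}{*}){*}{*}){*})&((({*}{*}){*}{*}){*})
  &(({*}{*}){*}{*}{*})&({*}{*}{*}{*}{*})\\
\text{permutation}&13221&3221&2111&1111\\
\text{matching}&11233221&1233221&122111&11111\\
\text{partition}&12221&1111&1111&1111
\end{array}
\]
\caption{Three successive reductions, of types $E$, $N$, $N$. Matchings and
partitions are written as words, as in Section~\ref{sec:matchings}.}
\label{tab:example}
\end{table}

\subsection{Trees, angulations and parenthesizations}
Each of these three classes has a trivial object $\bullet$, and its other
objects $[A_1,\dots,A_k]$ correspond bijectively to the nonempty sequences
$A_1,\dots,A_k$ of objects of the class.
\begin{itemize}
\item \emph{Planar rooted trees.} Here $\bullet$ is a single node, and
$[A_1,\dots,A_k]$ is a root with subtrees $A_1,\dots,A_k$ from left to right.
\item \emph{Angulations.} These are dissections of a convex polygon by
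noncrossing diagonals, with one side marked as the root. Here $\bullet$ is a
single edge. In any other angulation the root borders one cell. The remaining
$k$ sides of this cell, taken counterclockwise, are the roots of the
angulations $A_1,\dots,A_k$ that lie beyond them.
\item \emph{Parenthesizations.} Here $\bullet$ is the letter $*$, and
$[A_1,\dots,A_k]$ is the word $(A_1\cdots A_k)$. The factors $A_i$ are
recovered by matching parentheses. We keep the outermost pair, which is left
unwritten in~\cite{CG}.
\end{itemize}

\begin{definition}[$s$-trees, $s$-angulations and $s$-parenthesizations]
In each class let $\signat(\bullet)=\emptyset$ and
\[
\signat([A_1,\dots,A_k])=(k)\oplus\signat(A_1)\oplus\dots\oplus\signat(A_k).
\]
The objects of signature $s$ form the sets $\T_s$, $\AP_s$ and $\PT_s$
respectively.
\end{definition}

Thus the signature of a tree lists the numbers of children of its internal
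nodes in preorder. An $s$-angulation has $|s|-\ell(s)+2$ vertices, since we
start from an edge and a cell with $j+1$ sides adds $j-1$ vertices.

\begin{remark}
A part $s(i)=1$ asks for a cell with two sides. For such $s$,
item~\eqref{it:ang} has to be read with parallel copies of sides and diagonals
allowed, as otherwise there would be no $s$-angulation. We adopt this reading.
It changes nothing when all parts are at least $2$.
\end{remark}

\begin{proposition}\label{prop:trees}
The sets $\T_s$, $\AP_s$ and $\PT_s$ form three Pascal families.
\end{proposition}

\begin{proof}
The only objects of signatures $\emptyset$ and $(k)$ are $\bullet$ and
$[\bullet,\dots,\bullet]$. If $[A_1,\dots,A_k]$ has signature
$s=(k,m)\oplus r$, then either $A_1=\bullet$, which forces $k\ge2$, or
$A_1=[B_1,\dots,B_m]$. The maps
\begin{align*}
[\bullet,A_2,\dots,A_k]&\longmapsto[A_2,\dots,A_k],\\
[[B_1,\dots,B_m],A_2,\dots,A_k]&\longmapsto[B_1,\dots,B_m,A_2,\dots,A_k]
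\end{align*}
are bijections onto the objects of signatures $s^E$ and $s^N$. Their inverses
insert $\bullet$ in front and group the first $m$ entries, respectively.
\end{proof}

\subsection{Dyck paths}
We write $N$ for a north step and $E$ for an east step.

\begin{definition}[$s$-Dyck paths]
Let $a=\ell(s)$. The set $\DP_s$ consists of the paths
$NE^{\mu(1)}\cdots NE^{\mu(a)}E$, where $\mu$ is a weak composition with
$|\mu|=|s-\one|$ and
\[
\mu(1)+\dots+\mu(i)\le(s(1)-1)+\dots+(s(i)-1)\qquad\text{for }1\le i\le a.
\]
\end{definition}

\begin{proposition}\label{prop:paths}
The sets $\DP_s$ form a Pascal family.
\end{proposition}

\begin{proof}
For $a\le1$ we must have $\mu=s-\one$. For $a\ge2$, delete the second step of
the path. If it is $E$, which forces $k\ge2$, then subtracting $1$ from both
sides of every condition gives the conditions for $\DP_{s^E}$. If it is $N$,
then $\mu(1)=0$, the first inequality holds automatically, and the remaining
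conditions are those for $\DP_{s^N}$.
\end{proof}

\subsection{$312$-avoiding Stirling permutations}

\begin{definition}[$312$-avoiding Stirling $t$-permutations]
The set $\SP_t(312)$ consists of the words of content $t$ that avoid $212$
and $312$.
\end{definition}

For a letter $x$ let $\bar x:=\max(x-1,1)$, and for a word $w$ let $\bar w$ be
the result of applying this to every letter. In effect, the letters $1$ and $2$
are identified.

\begin{lemma}\label{lem:merge}
The map $w\mapsto\bar w$ is a bijection from the words of content
$(p,q)\oplus c$ in which no $1$ precedes a $2$ onto the words of content
$(p+q)\oplus c$. Such a word $w$ avoids $212$ if and only if $\bar w$ does, and
likewise for $312$.
\end{lemma}

\begin{proof}
The inverse adds $1$ to every letter except the last $p$ copies of $1$. Let
$zxy$ be a subsequence of $w$. If $y\le2$, then $x<y$ fails because no $1$
precedes a $2$, and $\bar x<\bar y$ fails because $\bar y=1$. So neither $zxy$
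nor $\bar z\bar x\bar y$ is an occurrence of either pattern. If $y\ge3$, then
$\bar x$ and $\bar z$ compare with $\bar y$ exactly as $x$ and $z$ compare
with $y$.
\end{proof}

For admissible $s=(k,m)\oplus r$, put $p=k-1\ge0$, $q=m-1\ge1$ and $c=r-\one$.
Then
\begin{equation}\label{eq:shift}
s-\one=(p,q)\oplus c,\qquad s^E-\one=(p-1,q)\oplus c,\qquad
s^N-\one=(p+q)\oplus c.
\end{equation}

\begin{proposition}\label{prop:perms}
The sets $\SP_{s-\one}(312)$, for admissible $s$, form a Pascal family.
\end{proposition}

\begin{proof}
For $\ell(s)\le1$ there is one word, possibly empty. Let $\ell(s)\ge2$. The
words that begin with $1$ exist only if $k\ge2$, and deleting this letter maps
them bijectively onto $\SP_{s^E-\one}(312)$.

The other words of $\SP_{s-\one}(312)$ are exactly those in which no $1$
precedes a $2$. Indeed, an initial $1$ precedes a $2$ since $q\ge1$, while for
an initial letter $z\ge2$ the subsequence $z12$ is forbidden. By
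Lemma~\ref{lem:merge}, the map $w\mapsto\bar w$ sends these words bijectively
onto $\SP_{s^N-\one}(312)$.
\end{proof}

\subsection{Noncrossing matchings}\label{sec:matchings}
We number the blocks of a partition of $\{1,\dots,n\}$ in increasing order of
their minima. The partition is \emph{noncrossing} if there are no
$i_1<i_2<i_3<i_4$ with $i_1,i_3$ in one block and $i_2,i_4$ in another.

\begin{definition}[Complete noncrossing $s$-matchings]
The set $\CM_s$ consists of the noncrossing partitions of $\{1,\dots,|s|\}$
whose $i$th block has $s(i)$ elements for every $i$.
\end{definition}

We identify a partition with the word whose $j$th letter is the number of the
block containing $j$. The words obtained are the \emph{restricted growth}
words, in which the first appearances of $1,2,3,\dots$ come in this order. A
partition is noncrossing if and only if its word avoids $212$. Indeed, a
crossing is a subsequence $xyxy$ or $yxyx$ with $x<y$, and both contain $yxy$.
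Conversely, $yxy$ with $x<y$ extends to $xyxy$ by the first appearance of $x$.
Hence $\CM_s$ is the set of restricted growth words of content $s$ that
avoid $212$.

\begin{proposition}\label{prop:matchings}
The sets $\CM_s$ form a Pascal family.
\end{proposition}

\begin{proof}
For $\ell(s)\le1$ there is one word. For $\ell(s)\ge2$, a word of $\CM_s$ has
the form $1u$, where $u$ has content $(k-1,m)\oplus r$ and begins with $1$ or
$2$. Recall that $1u$ avoids $212$ if and only if $u$ does. So the words $u$
that begin with $1$, which exist only if $k\ge2$, are exactly the elements
of $\CM_{s^E}$.

The other words $u$ are exactly those in which no $1$ precedes a $2$, because
$m\ge1$ and $212$ is forbidden. When no $1$ precedes a $2$, the first
appearances of $2,3,\dots$ in $u$ become the first appearances of $1,2,\dots$
in $\bar u$. Thus $1u$ has restricted growth if and only if $\bar u$ does. By
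Lemma~\ref{lem:merge}, the map $1u\mapsto\bar u$ sends these words bijectively
onto $\CM_{s^N}$.
\end{proof}

\subsection{Noncrossing partitions}

\begin{definition}[Noncrossing $t$-partitions]
The set $\NC_t$ consists of the noncrossing partitions of $\{1,\dots,|t|\}$
whose sequence of block sizes is a coarsening of $t$. In other words, it is the
disjoint union of the sets $\CM_\nu$ over the coarsenings $\nu$ of $t$.
\end{definition}

\begin{proposition}\label{prop:partitions}
The sets $\NC_{s-\one}$, for admissible $s$, form a Pascal family.
\end{proposition}

\begin{proof}
For $\ell(s)\le1$ there is one partition, possibly empty. For $\ell(s)\ge2$ we
use the notation~\eqref{eq:shift}. The coarsenings of $(p,q)\oplus c$ with
first part larger than $p$ are the coarsenings of $(p+q)\oplus c$. So the
elements of $\NC_{s-\one}$ whose first block has more than $p$ elements form
the set $\NC_{s^N-\one}$ itself. If $p=0$, that is, if $k=1$, there are no
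others.

If $p\ge1$, the others form the union of the sets $\CM_{(p)\oplus\nu}$ over the
coarsenings $\nu$ of $(q)\oplus c$. Proposition~\ref{prop:matchings} gives
\[
\CM_{(p)\oplus\nu}\;\cong\;
\CM_{(p-1,\,\nu(1),\,\nu(2),\dots)}\sqcup\CM_{(p-1+\nu(1),\,\nu(2),\dots)},
\]
where the first term is absent if $p=1$. As $\nu$ varies, the indices on the
right run once through the coarsenings of $(p-1,q)\oplus c$, since the part
$p-1$ either stays alone (if it is nonzero) or is added to the next segment.
So these sets together form $\NC_{s^E-\one}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:trees}, \ref{prop:paths}, \ref{prop:perms},
\ref{prop:matchings} and~\ref{prop:partitions}, the seven families are Pascal
families. A composition with all parts at least $2$ is admissible, so
Lemma~\ref{lem:pascal} applies in every case.
\end{proof}

\section{Relation to earlier constructions}\label{sec:relation}

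The theorem and the seven families are due to Ceballos and Gonz\'alez
D'Le\'on. In \cite[Section 3]{CG} they construct four maps out of $\T_s$ and
four inverse maps, and check that these are well defined and mutually inverse.
This takes ten lemmas and four theorems. It uses an area labeling of trees for
paths, Gessel's bijection with increasing trees for permutations, and a
decomposition into left descendant trees, with a gluing lemma, for partitions.
The proof above needs none of these constructions. Its only auxiliary
statements are Lemmas~\ref{lem:pascal} and~\ref{lem:merge} and the encoding of
noncrossing partitions by words.

The principle that a common recursion produces bijections is standard. It is
used for angulations and parenthesizations in \cite[Section 4]{CG}, and
Brak~\cite{Brak} develops it for the classical Catalan families. Both works
decompose an object into several smaller ones, which leads to sums of
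products. In~\eqref{eq:pascal} an object is replaced by a single smaller one.

Several other ingredients are also known. For $s=(k,2,\dots,2)$,
equation~\eqref{eq:pascal} is the recurrence of the ballot numbers, and
Proposition~\ref{prop:paths} is the usual removal of a step from a lattice
path. The common structure of trees, dissections and bracketings is classical;
see \cite[Section 6.2]{EC2}. So is the encoding of noncrossing partitions by
{\L}ukasiewicz paths \cite[Lecture 9]{NS}, which gives another proof that
$\CM_s\cong\DP_s$. For the description of noncrossing partitions as
$212$-avoiding restricted growth words see, for instance,
\cite[Section 5]{BM}. Recurrences that merge the multiplicities of two letters
appear in the enumeration of multiset permutations avoiding a single pattern
of length three; see \cite{AAAHH,ALW}. Pattern avoidance in Stirling
permutations with equal multiplicities was studied by Kuba and
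Panholzer~\cite{KP}. The $s$-noncrossing partitions of Ceballos and
M\"uller~\cite{CM} are a different family from the one considered here.

Our contribution is the observation that the one recurrence~\eqref{eq:pascal}
can be checked directly in all seven families, with Lemma~\ref{lem:merge}
serving for both permutations and matchings, and with partitions deduced from
matchings.

\appendix
\section{The bijections with $s$-Dyck paths in closed form}

This appendix is not needed for Theorem~\ref{thm:main}. It shows that the
recursively defined bijections can also be read off directly.

\begin{proposition}
Let $D\in\DP_s$ correspond to an object $A$ under Lemma~\ref{lem:pascal} and
the maps of Section~\ref{sec:zoo}. For $2\le i\le a=\ell(s)$, the number $x_i$
of east steps before the $i$th north step of $D$ equals
\begin{enumerate}
\item for a tree, the number of leaves before the $i$th internal node in
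preorder;
\item for a permutation, the length of the longest prefix with all letters
less than $i$;
\item for a matching, $\min M_i-i$, where $M_i$ is the $i$th block;
\item for a partition, $\min B-1$, where $B$ is the block whose size includes
the $i$th part of $s-\one$ as a summand.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $(x_2,\dots,x_a)$ in each family, paths included, by the stated rule.
The maps of Section~\ref{sec:zoo} all act on this sequence in the same way. If
$x_2>0$, the object is sent to signature $s^E$ and every entry decreases by
$1$. If $x_2=0$, it is sent to signature $s^N$ and the new sequence is
$(x_3,\dots,x_a)$. The claim follows by induction on $|s|$.
\end{proof}

Since these numbers determine $D$, our bijections agree with the maps
described in \cite[Section 3.2 and Appendix A]{CG}.

\begin{thebibliography}{99}

\bibitem{AAAHH}
M.~H. Albert, R.~E.~L. Aldred, M.~D. Atkinson, C.~Handley and D.~Holton,
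\emph{Permutations of a multiset avoiding permutations of length 3},
European J. Combin. \textbf{22} (2001), 1021--1031.

\bibitem{ARW}
D.~Armstrong, B.~Rhoades and N.~Williams,
\emph{Rational associahedra and noncrossing partitions},
Electron. J. Combin. \textbf{20} (2013), no.~3, P54.

\bibitem{ALW}
M.~D. Atkinson, S.~A. Linton and L.~A. Walker,
\emph{Priority queues and multisets},
Electron. J. Combin. \textbf{2} (1995), R24.

\bibitem{BM}
F.~Beyene and R.~Mantaci,
\emph{Merging-free partitions and run-sorted permutations},
arXiv:2101.07081.

\bibitem{Brak}
R.~Brak,
\emph{A universal bijection for Catalan structures},
arXiv:1808.09078.

\bibitem{CG}
C.~Ceballos and R.~S. Gonz\'alez D'Le\'on,
\emph{Signature Catalan combinatorics},
arXiv:1805.03863.

\bibitem{CM}
C.~Ceballos and M.~M\"uller,
\emph{$s$-noncrossing partitions},
arXiv:2612.10934.

\bibitem{KP}
M.~Kuba and A.~Panholzer,
\emph{Enumeration formul\ae\ for pattern restricted Stirling permutations},
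Discrete Math. \textbf{312} (2012), 3179--3194.

\bibitem{NS}
A.~Nica and R.~Speicher,
\emph{Lectures on the Combinatorics of Free Probability},
Cambridge University Press, 2006.

\bibitem{EC2}
R.~P. Stanley,
\emph{Enumerative Combinatorics, Volume 2},
Cambridge University Press, 1999.

\bibitem{Stanley2015}
R.~P. Stanley,
\emph{Catalan Numbers},
Cambridge University Press, 2015.

\end{thebibliography}

\end{document}
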